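\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks

\title{Balanced Cycles in Regular Multipartite Tournaments\\ of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cycle of a multipartite tournament is $k$-balanced if it meets every partite class in exactly $k$ vertices. Chang, Wang, Wei and Yan recently found such cycles in regular multipartite tournaments with sufficiently large classes. We remove the assumption on the size. For all $c\ge3$ and $1\le k\le r$, every regular $c$-partite tournament with classes of size $r$ has a $k$-balanced cycle, unless $c=4$, $k=1$ and the tournament is a blow-up of one explicit digraph on eight vertices. This proves in full a conjecture of Volkmann and two conjectures of Volkmann and Winzen. For $c=3$ we show moreover that the vertex set of every $k$-balanced cycle with $k<r$ lies in a $(k+1)$-balanced cycle.
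\end{abstract}

\section{Introduction}

By classical theorems of Camion~\cite{Camion} and Moon~\cite{Moon}, a strong tournament is Hamiltonian and indeed vertex-pancyclic. Much work has gone into finding analogues for \emph{$c$-partite tournaments}, the orientations of complete $c$-partite graphs. Such a digraph is \emph{regular} if all its indegrees and outdegrees are equal, which forces its partite classes to have a common size $r$. Yeo showed that regular multipartite tournaments are Hamiltonian~\cite{YeoHamilton}, and vertex-pancyclic if $c\ge5$~\cite{YeoVertex}. For $c=3$, the blow-up of a triangle shows that only lengths divisible by three can be expected.

\begin{conjecture}[Volkmann~\cite{Volkmann}]\label{conj:tri}
A regular tripartite tournament with classes of size $r$ has cycles of all the lengths $3,6,\dots,3r$.
\end{conjecture}

The lengths $3$, $6$ and $9$ were obtained by Bondy~\cite{Bondy}, Volkmann~\cite{Volkmann}, and Stella and Volkmann~\cite{SV}. Volkmann and Winzen asked for control of the individual classes. Call a path or cycle \emph{$k$-balanced} if it meets every class in exactly $k$ vertices, and \emph{balanced} if it is $1$-balanced.

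\begin{conjecture}[Volkmann and Winzen~\cite{VWcycles}]\label{conj:cycle}
If $c\ge5$ and $1\le k\le r$, then every regular $c$-partite tournament with classes of size $r$ has a $k$-balanced cycle.
\end{conjecture}

\begin{conjecture}[Volkmann and Winzen~\cite{VWpaths}]\label{conj:path}
If $c\ge2$ and $1\le k\le r$, then every regular $c$-partite tournament with classes of size $r$ has a $k$-balanced path.
\end{conjecture}

They proved Conjecture~\ref{conj:cycle} for $k=r-1$~\cite{VWcycles} and $k=1$~\cite{VWstrong}, and Conjecture~\ref{conj:path} for $c=2$ and for $k\in\{1,2,r-1,r\}$~\cite{VWpaths}. The strongest earlier result that we know is due to Chang, Wang, Wei and Yan~\cite{CWWY}. They found $k$-balanced cycles for all $c\ge3$ and $1\le k\le r$ with $(c,k)\ne(4,1)$, provided that $r$ exceeds an absolute constant $r_0$. Their proof uses the regularity lemma and a stability theorem from~\cite{DBLPPS}, and gives no explicit value of $r_0$.

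We solve the problem for every $r$. Volkmann~\cite{V1999} showed that there are exceptions when $(c,k)=(4,1)$, and we determine them all. Let $T_0$ be the tournament on $\{1,2,3,4\}$ in which $1$ dominates the triangle $2\to3\to4\to2$. For even $r$, let $F_r$ have classes $V_i=V_i^+\cup V_i^-$ with $|V_i^\pm|=r/2$, and let
\[
V_i^+\to V_j^+\to V_i^-\to V_j^-\to V_i^+\qquad\text{for every edge $ij$ of }T_0.
\]

\begin{theorem}\label{thm:main}
Let $c\ge3$ and $1\le k\le r$, and let $G$ be a regular $c$-partite tournament with classes of size $r$. Then $G$ has a $k$-balanced cycle, except precisely when $k=1$, $r$ is even and $G\cong F_r$.
\end{theorem}

Conjectures~\ref{conj:tri} and~\ref{conj:cycle} are special cases. Conjecture~\ref{conj:path} follows as well, since the cases $c=2$ and $k=1$ are known, and otherwise we may delete an edge from a $k$-balanced cycle. For three classes we prove a stronger statement.

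\begin{theorem}\label{thm:extend}
Let $G$ be a regular tripartite tournament with classes of size $r$, and let $1\le k<r$. For every $k$-balanced cycle $C$ of $G$ there is a $(k+1)$-balanced cycle containing all the vertices of $C$.
\end{theorem}

The idea of sampling $k$ vertices from each class and applying Yeo's work on Hamiltonicity comes from~\cite{CWWY}, where it yields long cycles for $c\ge4$. We replace the concentration estimate used there by exact second moments, and compare them with the irregularity forced by a non-Hamiltonian sample. The remaining cases are handled by extending a given cycle. Our estimates for the numbers of sources and of transitive triples also follow~\cite{CWWY}. The partition in Section~\ref{sec:long} is the one used by Yeo~\cite{YeoNear}, and inserting paths into cycles is a standard technique~\cite{BGH}. We do not consider the second topic of~\cite{CWWY}, cycle factors with two cycles.

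\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains notation and tools. Section~\ref{sec:four} proves Theorem~\ref{thm:main} for $c\ge4$. Section~\ref{sec:three} proves Theorem~\ref{thm:extend}, and with it the case $c=3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Paths and cycles are directed. Throughout, $G$ is a regular $c$-partite tournament with classes $V_1,\dots,V_c$ of size $r$, and $V(v)$ is the class containing the vertex $v$. We write $A\to B$ if every vertex of $A$ dominates every vertex of $B$. The number of edges from $A$ to $B$ is $e(A,B)$, and $e(A)=e(A,A)$. Put
\[
s(v,X)=d^+(v,X)-d^-(v,X),\qquad s(A,X)=\sum_{v\in A}s(v,X).
\]
A \emph{transversal} is a set with one vertex from each class, and we identify it with the tournament that it induces. A \emph{source} has indegree $0$ and a \emph{sink} has outdegree $0$. A vertex set is \emph{Hamiltonian} if some cycle has exactly these vertices. On a cycle $C$, the successor and predecessor of $u$ are $u^+$ and $u^-$, and $C[u,v]$ is the subpath from $u$ to $v$. The \emph{dual} of a statement is obtained by reversing all edges.

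\subsection{Propositions on multipartite tournaments}

\begin{proposition}[Yeo~\cite{YeoHamilton}]\label{prop:ham}
Every regular multipartite tournament is Hamiltonian.
\end{proposition}

\begin{proposition}[Volkmann and Winzen~\cite{VWstrong}]\label{prop:one}
Every regular $c$-partite tournament with $c\ge5$ has a balanced cycle.
\end{proposition}

\begin{proposition}[Yeo~\cite{YeoHamilton}]\label{prop:factor}
Let $H$ be a non-Hamiltonian multipartite tournament, and let $\mathcal F$ be a cycle factor of $H$ with as few cycles as possible. Then there are a cycle $C_1\in\mathcal F$ and a class $V^*$ such that $u^+,v^-\in V^*$ for every edge $uv$ with $u\notin V(C_1)$ and $v\in V(C_1)$. Here successors and predecessors are taken in $\mathcal F$.
\end{proposition}

We mostly need the case of two cycles (see also~\cite{BGH,BWY}). Two disjoint cycles \emph{merge} if the union of their vertex sets is Hamiltonian. We say that $C_1$ \emph{precedes} $C_2$ if there is a class $V^*$ such that $u^+,v^-\in V^*$ for every edge $uv$ from $C_2$ to $C_1$. These edges are then called \emph{backward}, and neither end of a backward edge lies in $V^*$. By Proposition~\ref{prop:factor},
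\begin{equation}\label{eq:merge}
\text{two disjoint cycles merge unless one of them precedes the other.}
\end{equation}

\begin{proposition}\label{prop:cut}
Let $R_1,R_2$ be disjoint sets whose union has $\nu$ vertices, at most $k$ in each class. Then at least $(1-k/\nu)|R_1||R_2|$ edges have one end in each set.
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of $R_1$ on $R_1\cup R_2$, and let $\bar f$ be its mean. A class meeting $R_1$ and $R_2$ in $a$ and $b$ vertices satisfies $ab\le(a+b)\sum(f(v)-\bar f)^2$, where the sum is over these $a+b$ vertices. Summing over the classes shows that at most $k|R_1||R_2|/\nu$ pairs in $R_1\times R_2$ are non-adjacent.
\end{proof}

\subsection{Inserting paths}\label{sec:insert}

Let $C$ be a $k$-balanced cycle of $G$ with $k<r$. Put $U=V(C)$, $W=V(G)\setminus U$, $W_i=W\cap V_i$ and $m=r-k$. For $w\in W$ let
\[
I(w)=\{u\in U:u\to w\},\qquad O(w)=\{u\in U:w\to u^+\}.
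\]
Regularity gives $s(w,U)=-s(w,W)$, so
\begin{equation}\label{eq:IO}
|I(w)|=\frac{(c-1)k+s(w,W)}2,\qquad |O(w)|=\frac{(c-1)k-s(w,W)}2 .
\end{equation}
A path in $W$ from $x$ to $z$, possibly a single vertex, is \emph{insertable at $u$} if $u\in I(x)\cap O(z)$. It is \emph{insertable} if such a $u$ exists.

\begin{lemma}\label{lem:insert}
\textup{(i)} If a transversal $T\subseteq W$ can be partitioned into insertable paths, then $U\cup T$ is Hamiltonian.

\textup{(ii)} If $w\in W$ is not insertable and $I(w)\ne\emptyset$, then $u^+\in V(w)$ for some $u\in I(w)$.
\end{lemma}

\begin{proof}
(i) Two disjoint paths in a tournament can be interleaved into one path, by repeatedly taking whichever of the two first unused vertices dominates the other. If both are insertable at $u$, then so is the new path. Hence we may assume that the paths are insertable at different vertices, and insert them all.

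(ii) If $u\in I(w)$, then $u^+\in I(w)$ or $u^+\in V(w)$. Follow $C$ from a vertex of $I(w)$ until it first meets $V(w)$.
\end{proof}

\section{Balanced cycles with at least four partite classes}\label{sec:four}

\subsection{Random subtournaments}\label{sec:long}

In this subsection $H$ is a $c$-partite tournament with $c\ge4$ and classes $U_1,\dots,U_c$ of size $k\ge2$. Put $n=ck$ and $\ell=(c-1)k$. We abbreviate $s(\cdot,V(H))$ to $s(\cdot)$ and define
\[
Q=\sum_v s(v)^2,\qquad Q'=\sum_v\sum_j s(v,U_j)^2 .
\]
Since $\sum_v s(v)=0$, every non-empty proper subset $X$ of $V(H)$ satisfies
\begin{equation}\label{eq:CS}
Q\ge\frac{n\,s(X)^2}{|X|(n-|X|)} .
\end{equation}

\begin{lemma}\label{lem:typeII}
Suppose that $H$ has a cycle factor but is not Hamiltonian. If $c\ge5$, then $Q>n\ell$. If $c=4$ and $k\ge3$, then $Q\ge8k^2+k$.
\end{lemma}

\begin{proof}
Take $C_1$ and $V^*$ from Proposition~\ref{prop:factor}. Put $X=V(C_1)$, $y_1=|V^*\cap X|$, $y_2=k-y_1$ and $\Pi=|X|(n-|X|)\ge3(n-3)$. At most $y_1y_2$ edges enter $X$, so Proposition~\ref{prop:cut} gives $s(X)\ge(1-1/c)\Pi-2y_1y_2$.

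Both $X$ and its complement have cycle factors, so $2y_1\le|X|\le n-2y_2$. As $n-2y_1\ge cy_2$ and $n-2y_2\ge cy_1$, concavity gives $\Pi\ge2cy_1y_2$. Thus $s(X)\ge(1-2/c)\Pi$, and~\eqref{eq:CS} yields $Q\ge3(1-2/c)^2n(n-3)$. This proves the lemma for $k\ge3$. If $k=2$ and $c\ge5$, then $2y_1y_2\le2\le\Pi/10$. Hence $s(X)\ge0.7\,\Pi$ and $Q\ge1.47\,n(n-3)>n\ell$.
\end{proof}

Now suppose that $H$ has no cycle factor. By Hall's theorem some set $S$ has $|N^+(S)|<|S|$. Let $Y=S\setminus N^+(S)$, $Z=N^+(S)\setminus S$ and $R_2=S\cap N^+(S)$, and let $R_1$ consist of the other vertices. After moving surplus vertices from $Y$ to $R_1$, we have a partition with
\[
|Z|=|Y|-1\quad\text{and no edge from $R_2\cup Y$ to $R_1\cup Y$.}
\]
In particular $Y$ lies in one class. By duality we may assume that $\rho:=|R_1|\le\rho':=|R_2|$. Put
\[
y=|Y|\le k,\quad w=y+\rho,\quad t=\ell+2-2w,\quad \nu=\rho+\rho'=n+1-2y,\quad \gamma=1-k/\nu .
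\]

All in-neighbours of $R_1\cup Y$ lie in $R_1\cup Z$. Therefore
\begin{equation}\label{eq:top}
s(v)\ge t\quad\text{for all }v\in R_1\cup Y,
\end{equation}
and the average of $s$ on $R_1$ is at least $t+2\rho-2e(R_1)/\rho$. This average is at least $t+\alpha(\rho)$, where we take $\alpha(\rho)=\rho+1$ if $c\ge5$, and $\alpha(\rho)=5\rho/4$ if $c=4$ (as then $e(R_1)\le3\rho^2/8$). So for $t\ge0$,
\begin{equation}\label{eq:shift}
Q+9n=\sum_v(s(v)+3)^2\ge(w-\rho)(t+3)^2+\rho\,\bigl(t+\alpha(\rho)+3\bigr)^2 .
\end{equation}
For fixed $w$, the right-hand side increases with $\rho$.

Every edge with tail in $R_2\cup Y$ has its head in $R_2\cup Z$. Hence
$\sum_{v\in R_2\cup Y}d^+(v)\le\sum_{v\in R_2\cup Z}d^-(v)-e(R_1,R_2)$.
Substituting $d^\pm(v)=(\ell\pm s(v))/2$ and using Proposition~\ref{prop:cut}, we obtain
\begin{equation}\label{eq:sigma}
\Sigma:=s(R_1)-s(R_2)\ge\ell+2\gamma\rho\rho'.
\end{equation}

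\begin{lemma}\label{lem:five}
If $c\ge5$ and $H$ is non-Hamiltonian and has no source or sink, then $Q>n\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:typeII} we may use the partition above. We have $w\ge2$, as otherwise $Y$ consists of a source. Put $h=\ell/4\ge k\ge2$, so that $n\le5h$ and $n\ell\le20h^2$.

\medskip\noindent\textbf{Case 1.} $w\le h$.

The function $wt^2=w(4h+2-2w)^2$ is log-concave in $w$. Its values at $w=2$ and $w=h$ exceed $4h(5h-2)$ by $4(3h^2-6h+2)>0$ and $4h(h^2-3h+3)>0$, respectively. Hence $wt^2>\ell(n-w)$, and \eqref{eq:CS} and~\eqref{eq:top} give $Q>n\ell$.

\medskip\noindent\textbf{Case 2.} $h<w\le2h$.

Put $j=2h-w$. Then $0\le j\le2h-3$, $t=2j+2$ and $\rho\ge h-j$. By~\eqref{eq:shift},
\begin{align*}
Q&\ge h(2j+5)^2+(h-j)(h+j+6)^2-45h\\
&=20h^2+h(h-4)^2+j\bigl[h^2+20h-36+(3h-12)j-j^2\bigr].
\end{align*}
The bracket is concave in $j$. It is positive at $j=0$, and equals $3h^2-h-9>0$ at $j=2h-3$. So $Q\ge20h^2$. Equality would require $h=4$ and $s(v)=-3$ outside $R_1\cup Y$, which is impossible since $s(v)\equiv\ell=16\pmod2$.

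\medskip\noindent\textbf{Case 3.} $w>2h$.

Now $\rho\ge\rho_0:=h+\frac12$, $\nu\ge3h+1$ and $\gamma\ge\gamma_0:=\frac{2h+1}{3h+1}$. From $s^2\ge8|s|-16$ and~\eqref{eq:sigma} we get
\[
Q\ge8\Sigma-16\nu\ge32h+16\gamma_0\rho_0(\nu-\rho_0)-16\nu .
\]
As $\gamma_0\rho_0>1$, we may replace $\nu$ by $3h+1$. Using $\frac{4h+1}{3h+1}\ge\frac97$, we find
\[
Q\ge\tfrac{36}7(2h+1)^2-16h-16=20h^2+\tfrac47(h^2+8h-19)>20h^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fourQ}
If $c=4$, $k\ge3$ and $H$ is non-Hamiltonian, then $\Phi:=\frac{3k-1}2Q+Q'\ge12k^3$.
\end{lemma}

\begin{proof}
Since $Q'\ge Q/3$, the conclusion holds whenever $Q\ge8k^2+k$. By Lemma~\ref{lem:typeII} we may therefore use the partition above. In the first three cases we show that $Q\ge8k^2+k$.

\medskip\noindent\textbf{Case 1.} $w\le k-1$.

By~\eqref{eq:top}, $Q\ge w(3k+2-2w)^2$. This is log-concave in $w$, and its values $9k^2$ and $(k-1)(k+4)^2$ at $w=1$ and $w=k-1$ are at least $8k^2+k$.

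\medskip\noindent\textbf{Case 2.} $y<k$ and $k\le w\le(3k-1)/2$.

Put $j=w-k+1$, so that $1\le j\le(k+1)/2$ and $\rho\ge j$. By~\eqref{eq:shift},
\[
Q\ge f(j):=(k-1)(k+7-2j)^2+j\bigl(k+7-\tfrac34j\bigr)^2-36k .
\]
If $k=3$, then $f(1),f(2)>100>8k^2+k$. If $k\ge4$, then $k+7\le4(k-1)$, so
\[
f'(j)=\bigl(k+7-\tfrac34j\bigr)\bigl(k+7-\tfrac94j\bigr)-4(k-1)(k+7-2j)<0 .
\]
Hence $Q\ge f(\frac{k+1}2)=\frac1{128}(k+1)(5k+53)^2-36$. This exceeds $8k^2+k$ by
\[
\tfrac1{128}\bigl[k(25k^2-469k+2200)+1011k-1799\bigr],
\]
which is positive because the quadratic has negative discriminant.

\medskip\noindent\textbf{Case 3.} $y<k$ and $w\ge3k/2$.

Now $\rho\ge\rho_0:=k/2+1$, $\nu\ge2k+3$ and $\gamma\ge\gamma_0:=\frac{k+3}{2k+3}$. By~\eqref{eq:sigma},
\[
Q\ge\Sigma^2/\nu\ge\bigl(3k+2\gamma_0\rho_0(\nu-\rho_0)\bigr)^2/\nu .
\]
The last expression increases with $\nu$, since $2\gamma_0\rho_0\nu\ge3k$. Taking $\nu=2k+3$ and using $\gamma_0(3k+4)\ge\frac32k+4$, we obtain
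\[
(2k+3)Q\ge\bigl(\tfrac34k^2+\tfrac{13}2k+4\bigr)^2\ge\tfrac{39}2k^3+6k^2+52k\ge(2k+3)(8k^2+k).
\]

\medskip\noindent\textbf{Case 4.} $y=k$.

Say $Y=U_1$. Then $R_1\to Y\to R_2$, $\nu=2k+1$ and $\gamma=\frac{k+1}{2k+1}$. We show that $\frac2{3k}\Phi\ge8k^2$. A vertex $v\notin Y$ with $s=s(v)$ and $s_1=s(v,Y)$ contributes to $\frac2{3k}\Phi$ at least
\begin{equation}\label{eq:contr}
\frac2{3k}\Bigl(\frac{3k-1}2s^2+s_1^2+\frac{(s-s_1)^2}2\Bigr)=s^2-\frac{2ss_1}{3k}+\frac{s_1^2}k .
\end{equation}

On $R_1$ and $R_2$ this equals $k+\psi(s)$ and $k+\psi(-s)$, respectively, where $\psi(a)=a^2-\frac23a$. Put $a_1=1+\gamma\rho'$ and $a_2=1+\gamma\rho\le a_1$. As $R_1\to Y$ and $|Z|=k-1$, Proposition~\ref{prop:cut} gives $s(R_1)\ge\rho a_1$. Also~\eqref{eq:sigma} says that $\Sigma\ge\rho a_1+\rho'a_2+k-1$. Bound $\psi$ from below by its tangent at $a_i$ on $R_i$. The terms involving $\psi$ then sum to at least
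\begin{align*}
\rho\psi(a_1)+\rho'\psi(a_2)+(k-1)\psi'(a_2)
&=2k-1+\gamma\bigl(k+\tfrac{11}3\bigr)\rho\rho'+2\gamma(k-1)\rho\\
&\ge2k-1+\tfrac{k+4}2\rho\rho'+(k-1)\rho .
\end{align*}

Minimizing~\eqref{eq:contr} over $s$ shows that a vertex of $Z$ contributes at least $(1-\frac1{9k})s_1^2/k$. A vertex of $Y$ contributes at least $(1-\frac1{9k})s^2$. Put $g=\rho'-\rho$ and $\xi=s(Z,Y)/k\le k-1$. The average of $s$ on $Y$ is $g-\xi$, so by convexity
\begin{equation}\label{eq:Phi}
\frac2{3k}\Phi\ge2k^2+3k-1+\frac{k+4}2\rho\rho'+(k-1)\rho+\Bigl(k-\frac19\Bigr)\Bigl((g-\xi)^2+\frac{\xi^2}{k-1}\Bigr),
\end{equation}
where $\rho=(2k+1-g)/2$ and $\rho'=(2k+1+g)/2$.

The last factor in~\eqref{eq:Phi} is at least $g^2/k$. For $g\ge k$ it is at least $(g-k+1)^2+k-1$, and the two bounds agree at $g=k$. On $0\le g\le k$, the resulting lower bound in~\eqref{eq:Phi} has derivative at most $\frac{4-k}4g-\frac{k-1}2\le0$ with respect to $g$. So it suffices to consider $g=k-1+j$ with $j\ge1$. Then~\eqref{eq:Phi} gives
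\begin{align*}
\frac2{3k}\Phi-8k^2&\ge\frac38k^3-\frac94k^2+\frac{11}2k-2-\frac{k-1}8-\frac{(k-1)(k+6)}4j+\frac{7(k-1)}8j^2\\
&\ge\frac1{56}\bigl[k(20k^2-137k+235)+42k-69\bigr],
\end{align*}
where we minimized over real $j$. The quadratic $20k^2-137k+235$ has negative discriminant, so the last expression is positive.
\end{proof}

\begin{lemma}\label{lem:sample}
$G$ has a $k$-balanced cycle if $c\ge5$ and $2\le k\le r$, or if $c=4$ and $3\le k\le r\le3k-4$.
\end{lemma}

\begin{proof}
Choose $k$-subsets $U_i\subseteq V_i$ independently and uniformly, and let $H$ be the subtournament that they induce. Suppose that $H$ is never Hamiltonian. Put $\theta=\frac{r-k}{r-1}<1$.

Fix $v\in V_i$ and condition on $v\in U_i$. For $j\ne i$ put $\sigma_j=s(v,V_j)/r$, so that $\sum_{j\ne i}\sigma_j=0$. The variables $s(v,U_j)$ are independent, with means $k\sigma_j$ and variances $k\theta(1-\sigma_j^2)$. Hence
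\begin{equation}\label{eq:moments}
\E\,s(v)^2=k\theta\sum_{j\ne i}(1-\sigma_j^2),\qquad
\E\bigl[k^2-s(v,U_j)^2\bigr]=k(k-\theta)(1-\sigma_j^2).
\end{equation}

Let $c\ge5$. Then $\E Q\le\theta n\ell<n\ell$. Suppose first that $k=2$, so that every $s(v)$ is even. If $H$ has a source or a sink, then the values $|s(v)|$ of the other vertices sum to at least $\ell$, and so $Q\ge\ell^2+2\ell=n\ell$. Together with Lemma~\ref{lem:five}, this shows that $Q\ge n\ell$ always, a contradiction.

For $k\ge3$, let $X$ count the sources and sinks of $H$. Each of them contributes $\ell^2=n\ell-k\ell$ to $Q$, so Lemma~\ref{lem:five} gives $Q+(k\ell+1)X\ge n\ell+1$. A given vertex of $H$ is a source with probability at most $\prod_{j\ne i}\bigl(\frac{1+\sigma_j}2\bigr)^k\le2^{-\ell}$, and the same bound holds for sinks. As $\ell\ge12$,
\[
(k\ell+1)\E X\le(\ell^2/4+1)\cdot\tfrac52\ell\cdot2^{-\ell}<1,
\]
which is again a contradiction.

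Finally let $c=4$. By~\eqref{eq:moments}, $\E Q=\eta\,(12k^3-\E Q')$, where
\[
\eta=\frac{\theta}{k-\theta}=\frac{r-k}{r(k-1)}\le\frac{2k-4}{(3k-4)(k-1)}<\frac2{3k-1}.
\]
Three numbers $\sigma_j$ with sum zero cannot all be $\pm1$, so $\E Q'<12k^3$. It follows that $\E\Phi<12k^3$, contrary to Lemma~\ref{lem:fourQ}.
\end{proof}

\subsection{Short cycles for four classes}

\begin{lemma}\label{lem:ext4}
If $c=4$, $1\le k\le r/3$ and $G$ has a $k$-balanced cycle $C$, then $G$ has a $(k+1)$-balanced cycle.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:insert}, and suppose that $U\cup T$ is non-Hamiltonian for every transversal $T\subseteq W$. Put $\kappa=k/m\le1/2$, and for $w\in W$ put $\mu(w)=s(w,W)/(3k)\in[-1,1]$. By~\eqref{eq:IO},
\[
|I(w)|=\tfrac32k(1+\mu(w)),\qquad |O(w)|=\tfrac32k(1-\mu(w)).
\]
Let $\beta(T)$ count the vertices of $U$ that have no in-neighbour in $T$ or no out-neighbour in $T$. Define
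\[
\chi(T)=\frac{\beta(T)}{4k}+\Bigl(1-\frac{|I(x)|}{4k}\Bigr)+\Bigl(1-\frac{|O(z)|}{4k}\Bigr),
\]
where the second term is present only if $T$ has a source $x$, and the third only if $T$ has a sink $z$.

\begin{claim}\label{cl:charge}
If $T$ is not strong, then $\chi(T)\ge1$. If $T$ is strong, then $\chi(T)\ge3/4$, and for some $\epsilon\in\{-1,1\}$ three vertices of $T$ have $\epsilon\mu=1$ and the fourth has $\epsilon\mu\ge1/3$.
\end{claim}

\begin{proof}
If $T$ is transitive, its Hamilton path is not insertable. So $|I(x)|+|O(z)|\le4k$, and $\chi(T)\ge1$.

Any other non-strong $T$ consists, up to duality, of a source $x$ and a triangle $\Delta$. It suffices to show that $\beta(T)\ge|I(x)|$. There is a Hamilton path of $T$ from $x$ to each vertex of $\Delta$. So if $x$ is not insertable, then $u^+$ has no in-neighbour in $T$ for every $u\in I(x)$, as required. If $x$ is insertable, insert it to get a cycle $C'$. Since $x$ dominates all of $\Delta$, the triangle does not precede $C'$. By~\eqref{eq:merge}, $C'$ precedes $\Delta$, so at most $k$ vertices of $U$ have an in-neighbour in $\Delta$. Hence $\beta(T)\ge4k-|O(x)|-k=|I(x)|$.

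If $T$ is strong, then it spans a $4$-cycle. By~\eqref{eq:merge} and duality we may assume that this cycle precedes $C$. Then only one vertex of $T$ can have in-neighbours in $U$, and it has at most $k$ of them. So $\beta(T)\ge3k$, and the statement about $\mu$ holds with $\epsilon=-1$.
\end{proof}

Choose $T$ uniformly at random. Let $p$ be the probability that $T$ is strong, and let $\pi$ be the proportion of vertices of $W$ with $|\mu|=1$. By Claim~\ref{cl:charge} and Maclaurin's inequality, $p\le4\pi^3$. The averages of $\mu$ on the four sets $W_i$ sum to zero. So for either $\epsilon$, the product $\prod_{w\in T}\frac{1+\epsilon\mu(w)}2$ has expectation at most $\frac1{16}$. For strong $T$ one of these two products is at least $\frac23$, whence $p\le\frac3{16}$. Therefore
\begin{equation}\label{eq:lower}
\E\chi\ge1-p/4\ge1-\min\{\pi^3,3/64\}.
\end{equation}

We now bound $\E\chi$ from above. Given that $w\in T$, the AM--GM inequality shows that $w$ is a source with probability at most $\frac18(1+\kappa\mu(w))^3$, and a sink with probability at most $\frac18(1-\kappa\mu(w))^3$. So the last two terms of $\chi$ have total expectation at most the average over $W$ of
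\[
\tfrac12\Bigl[(1+\kappa\mu)^3\bigl(\tfrac58-\tfrac38\mu\bigr)+(1-\kappa\mu)^3\bigl(\tfrac58+\tfrac38\mu\bigr)\Bigr]
=\tfrac58-\tfrac38\bigl[(3\kappa-5\kappa^2)\mu^2+\kappa^3\mu^4\bigr].
\]
For $u\in U$ put $\tau(u)=s(u,U)/(3k)$. Since $s(u,W)=-s(u,U)$, the same inequality shows that $u$ is counted by $\beta(T)$ with probability at most $\frac14(1+3\kappa^2\tau(u)^2)$. Every transversal $T'\subseteq U$ satisfies $\sum_{u\in T'}s(u,T')^2\le20$. Averaging over $T'$ and using convexity gives $\sum_{u\in U}s(u,U)^2\le20k^3$, so the average of $\tau^2$ is at most $5/9$. Altogether,
\[
\E\chi\le\tfrac78+\tfrac5{12}\kappa^2-\tfrac38(3\kappa-5\kappa^2+\kappa^3)\pi .
\]

If $\kappa\le\frac25$, then $\E\chi\le\frac78+\frac1{15}<1-\frac3{64}$. If $\frac25\le\kappa\le\frac12$, then $3\kappa-5\kappa^2+\kappa^3\ge\frac38$, so $\E\chi\le\frac{47}{48}-\frac9{64}\pi$, while $\min\{\pi^3,\frac3{64}\}\le\frac9{64}\pi$. In both cases this contradicts~\eqref{eq:lower}.
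\end{proof}

\begin{lemma}\label{lem:Fr}
If $c=4$, then $G$ has no balanced cycle if and only if $r$ is even and $G\cong F_r$.
\end{lemma}

\begin{proof}
A transversal of $F_r$ is obtained from $T_0$ by reversing the edges between some set and its complement. It has a sink if the set has odd size, and a source otherwise. So $F_r$ has no balanced cycle.

Conversely, suppose that $G$ has no balanced cycle. Then every transversal has a source or a sink. By the AM--GM inequality, a random transversal has a source with probability at most $4\cdot\frac18$, and likewise for a sink. Equality must hold throughout. Thus every vertex has exactly $r/2$ out-neighbours in each other class, and no transversal is transitive.

Fix $a\in V_1$, and for $j\ge2$ let $V_j^\pm=N^\pm(a)\cap V_j$. Every triple in $V_2^+\times V_3^+\times V_4^+$ is a triangle, so after relabelling we have $V_2^+\to V_3^+\to V_4^+\to V_2^+$. The degree condition now forces the edges among $V_2,V_3,V_4$ to be as in $F_r$. In particular, the three vertices of any triangle on these classes have the same sign. The argument applied to $a$ then shows that the out-neighbourhood of every vertex of $V_1$ is $V_2^+\cup V_3^+\cup V_4^+$ or $V_2^-\cup V_3^-\cup V_4^-$. By the degree condition each possibility occurs $r/2$ times, so $G\cong F_r$.
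\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $c\ge4$]
For $c\ge5$, use Proposition~\ref{prop:one} and Lemma~\ref{lem:sample}. Let $c=4$. The case $k=1$ is Lemma~\ref{lem:Fr}. Let $k=2$. If $r=2$, apply Proposition~\ref{prop:ham} to $G$, and if $G\cong F_r$, apply it to a copy of $F_2$ in $G$. Otherwise $r\ge3$ and $G$ has a balanced cycle, so Lemma~\ref{lem:ext4} applies. For $k\ge3$ we use induction. If $r\ge3(k-1)$, apply Lemma~\ref{lem:ext4} to a $(k-1)$-balanced cycle. If $r\le3k-4$, apply Lemma~\ref{lem:sample}.
\end{proof}

\section{Balanced cycles in regular tripartite tournaments}\label{sec:three}

Every regular tripartite tournament contains a triangle~\cite{Bondy}. So Theorem~\ref{thm:extend} implies Theorem~\ref{thm:main} for $c=3$.

To prove Theorem~\ref{thm:extend}, we use the notation of Section~\ref{sec:insert} and assume throughout this section that
\begin{equation}\label{eq:fail}
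U\cup T\text{ is non-Hamiltonian for every transversal }T\subseteq W.
\end{equation}
By Lemma~\ref{lem:insert}(i), no such $T$ can be partitioned into insertable paths. For $w\in W$ put $\delta(w)=s(w,W)/2$. Then
\[
|I(w)|=k+\delta(w),\qquad |O(w)|=k-\delta(w),\qquad d^\pm(w,W)=m\pm\delta(w).
\]
Write $x_T$ and $z_T$ for the source and sink of a transitive transversal $T\subseteq W$. For any function $f$ on $W$, summing $\sum_{w\in T}f(w)s(w,T)$ over all transversals gives
\begin{equation}\label{eq:flow}
\sum_{T\text{ transitive}}\bigl(f(x_T)-f(z_T)\bigr)=m\sum_{w\in W}f(w)\delta(w).
\end{equation}

\subsection{Triangles outside the cycle}

\begin{lemma}\label{lem:notri}
$G[W]$ contains no triangle.
\end{lemma}

\begin{proof}
Let $P=\{w\in W:I(w)=\emptyset\}$ and $P_i=P\cap V_i$. Call $V_i$ \emph{free} if some vertex of $W_i$ is insertable.

\begin{claim}\label{cl:a}
If no class is free, then $P=\emptyset$.
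\end{claim}

\begin{proof}
Suppose that $P\ne\emptyset$. As $\delta=-k$ on $P$, applying~\eqref{eq:flow} to the indicator function of $P$ gives a transitive $T$ with $z_T\in P$ and $x_T\notin P$. By Lemma~\ref{lem:insert}(ii), some $u\in I(x_T)$ has $u^+\in V(x_T)$. Then $u\in O(z_T)$, so the Hamilton path of $T$ is insertable, a contradiction.
\end{proof}

\begin{claim}\label{cl:b}
If $V_1$ is free, then $P_2$ or $P_3$ is empty.
\end{claim}

\begin{proof}
Suppose not. Since $V_1$ is free, no edge between $W_2$ and $W_3$ is insertable, and we may assume that $V_3$ is not free. Let $X_2$ be the set of $w\in W_2$ such that $u^+\in V_3$ for all $u\in I(w)$. Put $X=X_2\cup P_3$ and $\bar X=(W_2\cup W_3)\setminus X$. Note that $P_2\subseteq X_2$, and that every vertex of $X_2$ dominates $U\cap V_3$.

If $w\in\bar X$ and $w'\in X$ lie in different classes, then $I(w)\cap O(w')\ne\emptyset$. For $w\in W_2$ this follows from the definition of $X_2$, and for $w\in W_3$ from Lemma~\ref{lem:insert}(ii). Hence there is no edge $ww'$, and no path $waw'$ with $a\in W_1$.

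Since $|I(w)|\le k$ on $X$ and $P_3\ne\emptyset$, we have $s(X,U)>0$. Regularity gives
\[
s(W_1,X)>e(X,\bar X)=|X_2|(m-|P_3|)+|P_3|(m-|X_2|)\ge m\bigl||X_2|-|P_3|\bigr| .
\]
So some $a\in W_1$ has $s(a,X)>\bigl||X_2|-|P_3|\bigr|$. This vertex has out-neighbours $b\in X_2$ and $b'\in P_3$. By the previous paragraph, $a$ dominates $\bar X$. Thus $\delta(a)>0$ and $|I(a)|>k$, so $I(a)$ meets $O(w)$ for every $w\in P$.

If $b\to b'$, then the path $abb'$ is insertable. If $b'\to b$ and $b\in P$, then $ab'b$ is insertable. If $b\notin P$, then $b$ is insertable by Lemma~\ref{lem:insert}(ii), and so is the edge $ab'$. Each case contradicts~\eqref{eq:fail}.
\end{proof}

Now let $\Delta$ be a triangle in $W$. By~\eqref{eq:merge} and duality we may assume that $\Delta$ precedes $C$. Then two vertices of $\Delta$ lie in $P$, say in $P_2$ and $P_3$, and the third vertex $a\in W_1$ satisfies $u^+\notin V_1$ for all $u\in I(a)$. By Claim~\ref{cl:b}, $V_1$ is not free, so $a\in P$ by Lemma~\ref{lem:insert}(ii). Thus all three sets $P_i$ are non-empty. Applying Claim~\ref{cl:b} to each class shows that no class is free, which contradicts Claim~\ref{cl:a}.
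\end{proof}

\subsection{A transitive triple}

By Lemma~\ref{lem:notri}, all $m^3$ transversals in $W$ are transitive. Counting them by their sources gives
\[
m^3\le\sum_{w\in W}\frac{(m+\delta(w))^2}4=\frac34m^3+\frac14\sum_{w\in W}\delta(w)^2,
\]
so $\sum_w\delta(w)^2\ge m^3$. By~\eqref{eq:flow} with $f=\delta$, there is a transitive transversal $T=\{x,y,z\}$ with $x\to y\to z$, $x\to z$ and
\begin{equation}\label{eq:gap}
\delta(x)-\delta(z)\ge m .
\end{equation}
Say $x\in V_1$, $y\in V_2$ and $z\in V_3$. The sets $I(x)$ and $O(z)$ are disjoint and have more than $2k$ elements in total. Only $2k$ vertices of $U$ have their successor outside $V_3$, and all vertices of $O(z)$ are among them. Hence we can fix $v\in U\cap V_3$ with $v^-\to x$. Dually, fix $v'\in U\cap V_1$ with $z\to v'^+$. From now on, $u^+$ and $u^-$ refer to $C$. Put
\begin{align*}
A&=N^+(x)\cap W_2, & B&=\{w\in W_2:I(x)\cap O(w)=\emptyset\},\\
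A'&=N^-(z)\cap W_2, & B'&=\{w\in W_2:I(w)\cap O(z)=\emptyset\}.
\end{align*}
Then $v\to B$ and $B'\to v'$. As $W$ has no triangle, $A\cup A'=W_2$, and $y\in A\cap A'$. Hence
\begin{equation}\label{eq:A}
|A|\ge\delta(x),\qquad |A'|\ge-\delta(z),\qquad |A|+|A'|\ge m+1 .
\end{equation}

\begin{lemma}\label{lem:cover}
$B\cup B'=W_2$.
\end{lemma}

\begin{proof}
Suppose that $w\in W_2$, $p\in I(x)\cap O(w)$ and $q\in I(w)\cap O(z)$. Then $p\ne q$. Since neither $wxz$ nor $xzw$ is an insertable path, we have $x\to w\to z$. The cycles $C_1=xz\,C[q^+,p]\,x$ and $C_2=w\,C[p^+,q]\,w$ partition $U\cup\{x,w,z\}$. If $C_1$ precedes $C_2$, then the backward edges $wz$ and $qq^+$ give $x,z\in V^*$. If $C_2$ precedes $C_1$, then the backward edges $xw$ and $pp^+$ give $z,x\in V^*$. Both are impossible, so the cycles merge, contrary to~\eqref{eq:fail}.
\end{proof}

The next lemma shows that if $v$ has many out-neighbours in $W$, then a segment of $C$ can be cut out and later merged back.

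\begin{lemma}\label{lem:cutout}
Suppose that $v\to x$ or $v\to y$, and that $d^+(v,W)>m+\delta(z)$. Then $v$ has an in-neighbour $u\in U\setminus\{v^-\}$ such that the vertex $b=u^+$ and the cycle $D=C[v,u]\,v$ have the following properties.

\textup{(i)} $b\in V_3$, $x\to b$, $y\to b$ and $z\to b^+$.

\textup{(ii)} $z$ has an out-neighbour on $D$, and $D$ merges with every cycle that is disjoint from it and contains $v^-$, $b$ and $z$.

\textup{(iii)} $A'\subseteq B'$, and $z$ is not insertable.
\end{lemma}

\begin{proof}
For $q\in U\setminus V_3$, let $q^*$ be the next vertex of $C$ outside $V_3$. The map $q\mapsto q^*$ permutes $U\setminus V_3$. Consider the following subsets of $U\setminus V_3$:
\[
L=N^-(v)\cap U,\qquad L'=\{q:z\to q^*\}.
\]
By regularity $|L|=k-m+d^+(v,W)$, and $|L'|=k-\delta(z)$. Thus $|L|+|L'|>2k$. Let $u$ be the last vertex of $L\cap L'$ on $C[v,v^-]$.

If $u=v^-$, then $v\in O(z)$. So $v\notin I(x)$, that is, $x\to v$, and therefore $v\to y$. But then both $x$ and $yz$ are insertable. Hence $u\ne v^-$.

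If $z$ had no out-neighbour on $D$, then we would have $L\cap L'=\{u\}$ and $v^+\notin L\cup L'$, giving $|L|+|L'|\le2k$. So $z$ has an out-neighbour $p$ on $D$, and $p\ne v$.

Let $D^*$ be a cycle that is disjoint from $D$ and contains $v^-$, $b$ and $z$. Suppose that $D$ precedes $D^*$. The backward edges $v^-v$ and $zp$ give $u,p^-\in V^*$. Then $b\notin V^*$, and $p^-\to b$ because no backward edge enters $V^*$. Now $xyz\,D[p,p^-]\,C[b,v^-]\,x$ spans $U\cup T$, a contradiction. If instead $D^*$ precedes $D$, then $ub$ is backward, so $v\in V^*$. We have shown that
\begin{equation}\label{eq:alt}
\text{either $D$ and $D^*$ merge, or $D^*$ precedes $D$ with $V^*=V_3$.}
\end{equation}

Suppose that $b\notin V_3$. Then $z\to b$, and we take $D^*=xyz\,C[b,v^-]\,x$. The second alternative in~\eqref{eq:alt} fails, because $v\in V_3$ has an out-neighbour on $D^*$. The first contradicts~\eqref{eq:fail}. Thus $b\in V_3$. The edge $ub$ now rules out the second alternative for every $D^*$, which proves (ii). Moreover $z\to u^*=b^+$, so $b\in O(z)$. Hence $b\notin I(x)$, that is, $x\to b$.

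Next suppose that an edge $wz$ with $w\in A'$ is insertable at some $q$. The cycles $D$ and $D^*=x\,C[b,v^-]\,x$ partition $U\cup\{x\}$. As $q^+\notin V_3$, the edge $qq^+$ is neither $v^-v$ nor $ub$, so it lies on one of these cycles. Insert $wz$ there. If it is inserted into $D^*$, then the two cycles merge by (ii). Otherwise it is inserted into $D$, giving a cycle $\tilde D$. The edge $ub$ shows as before that $D^*$ does not precede $\tilde D$. If $\tilde D$ precedes $D^*$, then the backward edge $v^-v$ gives $x\in V^*$, which is impossible because $xz$ is backward too. So the cycles merge in this case as well, contrary to~\eqref{eq:fail}. Hence $A'\subseteq B'$.

In particular $y\in B'$. Since $b\in O(z)$, this gives $y\to b$ and completes (i). Finally, the argument of the previous paragraph, with $z$ in place of $wz$ and with $D^*=xy\,C[b,v^-]\,x$, shows that $z$ is not insertable.
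\end{proof}

\subsection{Completing the cycle}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
We derive a contradiction from~\eqref{eq:fail}.

Suppose first that $z$ is insertable. Then no edge $xw$ with $w\in A$ is insertable, so $A\subseteq B$ and $v\to A$. In particular $v\to y$. By Lemma~\ref{lem:cutout}(iii), \eqref{eq:gap} and~\eqref{eq:A},
\[
|A|\le d^+(v,W)\le m+\delta(z)\le\delta(x)\le|A| .
\]
So $v$ has no out-neighbour in $W\setminus A$. Hence $x\to v$, and $x$ is insertable. The dual argument now gives $|A'|\le m-\delta(x)$. Thus $|A|+|A'|\le m$, contrary to~\eqref{eq:A}. Therefore $z$ is not insertable, and dually neither is $x$. It follows that $v\to x$ and $z\to v'$.

By Lemma~\ref{lem:cover} and~\eqref{eq:gap},
\[
d^+(v,W)+d^-(v',W)\ge m+2>(m+\delta(z))+(m-\delta(x)).
\]
By duality we may assume that $d^+(v,W)>m+\delta(z)$. Take $u$, $b$ and $D$ from Lemma~\ref{lem:cutout}. By part (iii) of that lemma, $d^-(v',W)\ge|A'|+1>m-\delta(x)$, so the dual of the lemma applies too. It gives an out-neighbour $u'\in U\setminus\{v'^+\}$ of $v'$ such that $a=u'^-$ satisfies
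\[
a\in V_1,\qquad a\to y,\qquad a\to z,\qquad a^-\to x .
\]
Moreover, the cycle $D'=C[u',v']\,u'$ merges with every cycle that is disjoint from it and contains $v'^+$, $a$ and $x$.

We claim that $a\to b$. Otherwise, noting that $b^+\ne a$ because $a\to z\to b^+$, the cycles $C[a,b]\,a$ and $xyz\,C[b^+,a^-]\,x$ partition $U\cup T$. The edges $xb$ and $yb$ cannot both be backward, and neither can $ay$ and $az$. So these cycles merge, contrary to~\eqref{eq:fail}.

Consider the edges
\[
e_1=v^-v,\qquad e_2=ub,\qquad e_3=au',\qquad e_4=v'v'^+
\]
of $C$. We have $e_1\ne e_2$ and $e_3\ne e_4$ by construction. Since $v^-\notin V_1$ and $v'^+\notin V_3$, the only possible coincidence is $e_2=e_3$. We list the edges in the order in which $C$ traverses them after $e_1$. In each case we show that $U\cup T$ is Hamiltonian.

\medskip\noindent\textbf{Case 1.} $e_2\ne e_3$.

Delete the four edges and add the paths $v^-xyb$, $uv$, $azv'^+$ and $v'u'$. This gives a cycle factor of $G[U\cup T]$.

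For the orders $(e_3,e_2,e_4)$ and $(e_4,e_2,e_3)$, the factor is a single cycle.

For the order $(e_2,e_3,e_4)$, it consists of $D$, $D'$ and a cycle through $T\cup\{v^-,b,a,v'^+\}$. This cycle merges with $D$, and the resulting cycle merges with $D'$.

For the orders $(e_2,e_4,e_3)$, $(e_3,e_4,e_2)$ and $(e_4,e_3,e_2)$, the factor has three cycles, with $y$ and $z$ on different ones. Replacing $yb$ and $az$ by $yz$ and $ab$ joins these two into a cycle $D^*$ through $T\cup\{v^-,b,a,v'^+\}$. For the first two orders the remaining cycle is $D$ and $D'$, respectively, and it merges with $D^*$. For the third order the remaining cycle contains the edges $uv$ and $v'u'$. The edge $ub$ cannot be backward, since $v$ and $b$ lie in the same class. The edge $au'$ cannot be backward, since $v'$ and $a$ lie in the same class. These edges join the two cycles in opposite directions, so the cycles merge.

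\medskip\noindent\textbf{Case 2.} $e_2=e_3$, that is, $u=a$ and $u'=b$.

Delete $e_1,e_2,e_4$ and add the paths $v^-xyzv'^+$, $av$ and $v'b$. For the order $(e_4,e_2)$ we obtain a single cycle. For the order $(e_2,e_4)$ we obtain $D$, $D'$ and $D^*=xyz\,C[v'^+,v^-]\,x$. The edges $ay$ and $az$ show that $D^*$ does not precede $D$. If $D$ preceded $D^*$, then $v^-v$ and an edge from $z$ to $D$ would give $x,v'^+\in V^*$, whereas $v'^+\notin V_1$. So $D$ and $D^*$ merge. The resulting cycle contains $v'^+$, $a$ and $x$, and hence merges with $D'$.

\medskip
Both cases contradict~\eqref{eq:fail}. This proves Theorem~\ref{thm:extend} and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
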